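\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathscr{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}Moments of sums of exponentials:\\ extremisers and log-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq2$ and real $p>2$, we find the least $L_p$-norm of a weighted sum of $n$ independent exponential random variables with fixed variance, and all the minimisers. For sums with mean zero, we prove that the normalised moments are log-convex in $p\geq2$, which gives sharp $L_p$--$L_q$ inequalities. This confirms two conjectures of Brazitikos, Tang and Tkocz. Their conjecture for $p<2$ turns out to be false: the largest norm of a centred sum is governed by gamma distributions, and it is the Gaussian one exactly when $p\geq-\frac12$.
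\end{abstract}

\section{Introduction}

Weighted sums of independent exponential random variables encode both the marginals of the uniform measure on a simplex and a classical family of symmetric polynomials. Sharp bounds on their moments therefore have geometric as well as algebraic content. Since the summands are not symmetric, many of the usual tools for Khinchin-type inequalities do not apply to them.

\subsection{Geometric motivation: sections of the simplex}

The volume of a central section of the regular simplex is proportional to the density at $0$ of such a sum, that is, to a renormalised moment of order $p\downarrow-1$. Webb \cite{Webb} found the largest sections, and Melbourne, Roysdon, Tang and Tkocz \cite{MRTT} extended his bound to moments of log-concave random variables. The smallest sections were determined asymptotically by Tang \cite{T} and, very recently, exactly by Ambrus and G\'argy\'an \cite{AG}. It is natural to ask what the extremal directions are for other values of $p$.

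\subsection{Algebraic motivation: Hunter's conjecture}

Up to a factorial, the integer moments are the complete homogeneous symmetric polynomials in the weights. Hunter \cite{Hun} bounded those of even degree from below on the unit sphere. He conjectured that in even dimensions the minimum occurs when the weights have equal moduli and half of them are negative. This was proved by Brazitikos and Pandis \cite{BP}, who also study odd dimensions in degree $4$. Brazitikos, Tang and Tkocz \cite{BTT} extended Hunter's dimension-free bound to real exponents, and their paper is our starting point.

\subsection{Specifics and our results}

Let $\cE,\cE',\cE_1,\cE_2,\dots$ be standard exponential random variables, $Y_k,Y_k'$ gamma random variables with density $y^{k-1}e^{-y}/\Gamma(k)$ on $(0,\infty)$, and $G$ a standard Gaussian, all independent. We write $\|X\|_p=(\E|X|^p)^{1/p}$, with $\|X\|_0=e^{\E\log|X|}$. For $x\in\R^n$ with Euclidean norm $|x|$, we put
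\[
S_x=\sum_{j=1}^nx_j\cE_j,\qquad\text{so that}\qquad\Var(S_x)=|x|^2.
\]
The main theorem of \cite{BTT} states that
\begin{equation}\label{eq:BTT}
\|S_x\|_p\geq\|G\|_p\,|x|,\qquad p\geq2.
\end{equation}
In dimension $n$, the role of $G$ will be played by
\[
Z_n=\frac{Y_{n/2}-Y'_{n/2}}{\sqrt n}\overset{d}{=}\sqrt{\frac{2Y_{n/2}}{n}}\,G,\qquad
\E|Z_n|^p=\Big(\frac2n\Big)^{p/2}\frac{\Gamma(\frac{n+p}2)}{\Gamma(\frac n2)}\,\E|G|^p.
\]
By Jensen's inequality, $\|Z_n\|_p>\|G\|_p$ for $p>2$. Our first result gives the optimal form of \eqref{eq:BTT} for each $n$. For $p>2$ and $k,l\geq1$, let
\[
J_{k,l}(r)=\int_0^1\xi^{p-1}(1-\xi)^{k-1}(1+r\xi)^{l-1}\big(k(1+r\xi)+lr^2(1-\xi)\big)\dd\xi.
\]

\begin{theorem}\label{thm:min}
Let $p>2$, $n\geq2$, $k=\lceil n/2\rceil$ and $l=\lfloor n/2\rfloor$. The equation
\begin{equation}\label{eq:root}
r^{p-2}J_{k,l}(r)=J_{l,k}(1/r)
\end{equation}
has a unique positive root $r$, which lies in $[1,k/l]$, and
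\[
\min_{x\in\R^n,\ |x|=1}\E|S_x|^p=\frac{\Gamma(p)}{(k+lr^2)^{p/2-1}J_{k,l}(r)}.
\]
Up to permutations and a global sign, the only minimiser is the normalisation of the vector with $l$ coordinates equal to $r$ and $k$ equal to $-1$. Moreover,
\begin{equation}\label{eq:Zn}
\|S_x\|_p\geq\|Z_n\|_p\,|x|,\qquad x\in\R^n.
\end{equation}
For even $n$ we have $r=1$, and \eqref{eq:Zn} is an equality at the minimiser.
\end{theorem}

\begin{remark}
The case of even $n$ was conjectured in \cite[Remark 2]{BTT}, and it was known from \cite{BP} for even integers $p$. For odd $n$, the minimiser depends on $p$. For instance, $n=3$ and $p=4$ give $r=4^{1/3}$, which is easily confirmed directly.
\end{remark}

Next, we compare moments of arbitrary orders.

\begin{theorem}\label{thm:logconv}
Let $n\geq2$, let $x\in\R^n\setminus\{0\}$ satisfy $\sum x_j=0$, and let $X=S_x$. Then $p\mapsto\E|X|^p/\E|Z_n|^p$ is log-convex on $[2,\infty)$, and
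\begin{equation}\label{eq:pq}
\|X\|_p\leq\frac{\|Z_n\|_p}{\|Z_n\|_q}\|X\|_q,\qquad1\leq p\leq q,\quad q\geq2.
\end{equation}
With $G$ in place of $Z_n$, both statements hold for $X=\sum x_j(\cE_j-1)$ with an arbitrary nonzero vector $x$.
\end{theorem}

\begin{remark}
The constant in \eqref{eq:pq} is attained for every even $n$, so its Gaussian version is sharp too. The Gaussian statements, for $2\leq p\leq q$, were conjectured in \cite[Section 4.2]{BTT}. It was observed there that they hold when $X$ is symmetric, since $X$ is then a Gaussian mixture (see \cite{ENT1}, and \cite{CS} for related results on even moments of symmetric sums).
\end{remark}

Finally, we turn to low moments.

\begin{theorem}\label{thm:low}
For $-1<p<2$, we have
\begin{equation}\label{eq:sup}
\sup_{n\geq1}\ \sup_{x\in\R^n,\ |x|=1}\Big\|\sum_{j=1}^nx_j(\cE_j-1)\Big\|_p=\sup_{l=1,2,\dots}\Big\|\frac{Y_l-l}{\sqrt l}\Big\|_p.
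\end{equation}
This equals $\|G\|_p$ if and only if $p\geq-\frac12$. For $p<-\frac12$, the supremum over $l$ is attained, and the maximising $l$ tend to infinity as $p\uparrow-\frac12$.
\end{theorem}

\begin{remark}
It was conjectured in \cite[Remark 4]{BTT} that the supremum is $\|\cE-1\|_p$ up to $p_0=-0.565..$ and $\|G\|_p$ afterwards. By Theorem \ref{thm:low}, this is true for $p\geq-\frac12$ and false for $p_0\leq p<-\frac12$. Instead of one phase transition, there are infinitely many.
\end{remark}

The three theorems are proved in Sections \ref{sec:min}, \ref{sec:logconv} and \ref{sec:low}. When passing to limits, we use a standard fact: for log-concave random variables, convergence in distribution to a nondegenerate limit implies convergence of $\|\cdot\|_p$ for every $p>-1$. (The densities are uniformly bounded and have uniformly exponential tails.) In particular, a centred sum $\sum x_j(\cE_j-1)$ is a limit of sums whose weights add up to zero. To see this, append $N$ weights equal to $-\frac1N\sum x_j$ and let $N\to\infty$.

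\section{Proofs: the minimiser in each dimension (Theorem \ref{thm:min})}\label{sec:min}

\subsection{Overview}

Like \cite{Hun,BP,BTT}, we study critical points. Their coordinates are zeros of a function $g$ of one variable. Our main observation is that, by homogeneity, $g$ solves a first-order linear differential equation. This leaves at most three distinct coordinates, a conclusion reached by other means in \cite{BP} for even $p$ and in \cite{AG} for sections. The same equation shows that points with three values are not local extrema. We then let the two remaining multiplicities vary continuously, and show that it pays to balance them.

\subsection{Auxiliary lemmas}

These lemmas will also serve in Section \ref{sec:low}, so we allow any $p>-1$ with $p\neq0,2$. Let $\Phi(y)=|y|^p/p$, so that $\E\Phi(X)$ increases with $\|X\|_p$. Let $a_1,\dots,a_m$ be nonzero reals, not all of the same sign, and let $n_1,\dots,n_m\geq1$ be real. With independent gamma summands, put
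\[
S=\sum_ia_iY^{(i)}_{n_i},\qquad s=\E S=\sum_in_ia_i,\qquad Q(w)=\prod_i|1-a_iw|^{n_i}.
\]
The sum $S$ has an independent summand $a\cE+b\cE'$ with $a<0<b$, whose density is Lipschitz with an exponentially decaying derivative. Hence $\Theta(y)=\E\Phi(S+y)$ is $C^1$, and $\Theta'$ grows at most polynomially. We define
\[
A(u)=\E\Theta'(u\cE)=\frac{\E\Phi(S+u\cE)-\E\Phi(S)}{u},
\]
where the second form, for $u\neq0$, comes from integration by parts. Both $\E\Phi(S)$ and $A(u)$ are smooth in $a_i$, $n_i$ and $u\neq0$, because derivatives can be placed on the gamma densities. We write $A[u,v]=\frac{A(u)-A(v)}{u-v}$ and $A[u,u]=A'(u)$.

The first two identities below are versions of Hunter's identities \cite{Hun}, in the probabilistic form of \cite{BTT}.

\begin{lemma}\label{lm:der}
We have
\[
\partial_{a_i}\E\Phi(S)=n_iA(a_i),\qquad\partial_{a_i}A(u)=n_iA[a_i,u],\qquad\partial_{n_i}\E\Phi(S)=\int_0^{a_i}A(u)\dd u.
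\]
\end{lemma}

\begin{proof}
The density $f_{a,k}$ of $aY_k$ satisfies $\partial_af_{a,k}=\frac ka(f_{a,k+1}-f_{a,k})$, which gives the first identity. Partial fractions for characteristic functions give
\[
(u-v)\E\Phi(S+u\cE+v\cE')=u\E\Phi(S+u\cE)-v\E\Phi(S+v\cE).
\]
The first identity applied to $S+u\cE$ thus reads
\[
\partial_{a_i}\E\Phi(S+u\cE)=n_i\frac{uA(u)-a_iA(a_i)}{u-a_i}.
\]
Subtracting $n_iA(a_i)$ and dividing by $u$ yields the second one. Finally, as $\varepsilon\downarrow0$,
\[
\frac{\E\Theta(a_iY_\varepsilon)-\Theta(0)}{\varepsilon}\to\E\frac{\Theta(a_i\cE)-\Theta(0)}{\cE}=\int_0^{a_i}A(u)\dd u.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:ode}
Suppose that the $a_i$ are distinct, that $\sum n_ia_i^2=1$, and that
\[
g(u)=A(u)-\lambda u-\nu
\]
vanishes at every $a_i$, where $\lambda,\nu\in\R$ and $\nu s=0$. Then $\lambda=\E|S|^p$. Define $\mu=(p-2)\lambda$ and $t=(\lambda s-(p-1)\nu)/\mu$. For $u\neq0,a_1,\dots,a_m$,
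\begin{equation}\label{eq:ode}
ug'(u)+\Big(1-p+\sum_i\frac{n_ia_i}{u-a_i}\Big)g(u)=\mu(u-t).
\end{equation}
Consequently, $(n_i+1)g'(a_i)=\mu(1-t/a_i)$ and, for $w\neq0$,
\begin{equation}\label{eq:odew}
\frac{\dd}{\dd w}\Big(|w|^{p-1}Q(w)g(1/w)\Big)=-\mu|w|^{p-3}Q(w)(1-tw).
\end{equation}
\end{lemma}

\begin{proof}
Euler's identity and Lemma \ref{lm:der} give $p\E\Phi(S)=\sum n_ia_iA(a_i)=\lambda$. Since $A(u)$ is $(p-1)$-homogeneous in $(a_1,\dots,a_m,u)$, they also give
\[
(p-1)A(u)=uA'(u)+\sum_in_ia_iA[a_i,u].
\]
Here $A[a_i,u]=\lambda+g(u)/(u-a_i)$, and \eqref{eq:ode} follows. The last two formulae are obtained by letting $u\to a_i$ and by substituting $u=1/w$.
\end{proof}

We shall need a comparison between a mean and a mode.

\begin{lemma}\label{lm:mode}
On an interval $(w_1,w_2)$, let $h(w)=(w_2-w)\prod_i(w-c_i)^{\gamma_i}$, where $c_i\leq w_1$, $\gamma_i\geq0$, $c_1=w_1$ and $\gamma_1\geq1$. Let $\bar w=\int wh/\int h$. Then $h'>0$ on $(w_1,\bar w)$.
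\end{lemma}

\begin{proof}
The function $\psi=h'/h=\sum\frac{\gamma_i}{w-c_i}-\frac1{w_2-w}$ is strictly decreasing, so we need $\psi(\bar w)\geq0$. This is clear if $\bar w\leq\frac{w_1+w_2}2$. Otherwise, let $\rho(w)=(w-w_1)(w_2-w)$, so that $\rho'(\bar w)<0$. Each function $\rho(w)/(w-c_i)$ is concave, hence so is $\rho\psi+\rho'$. As $\int(\rho\psi+\rho')h=\int(\rho h)'=0$, Jensen's inequality gives $\rho(\bar w)\psi(\bar w)\geq-\rho'(\bar w)>0$.
\end{proof}

\begin{lemma}\label{lm:two}
Let $n\geq2$ and let $x\in\R^n$ be a unit vector. Suppose that either
\begin{enumerate}
\item[(i)] $p>2$ and $x$ minimises $\E\Phi(S_x)$ among unit vectors, or
\item[(ii)] $p<2$, $x$ has no zero coordinates, and $x$ maximises $\E\Phi(S_x)$ among unit vectors with $\sum x_j=0$.
\end{enumerate}
Then the coordinates of $x$ take exactly two values, one positive and one negative.
\end{lemma}

\begin{proof}
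We first dispose of vectors without both signs, which can only arise in (i). If at least two coordinates are nonzero, flipping the sign of one of them lowers $\E\Phi(S_x)$. If only one is, a small coordinate of the opposite sign lowers it to first order, while affecting $|x|$ only to second order.

So we may take $S=S_x$, with the $a_i$ being the distinct nonzero coordinates and the $n_i$ their multiplicities. Lagrange's equations read $g(x_j)=0$ for all $j$, with $\nu=0$ in (i) and $s=0$ in (ii). By Lemma \ref{lm:der},
\[
\partial_i\partial_j\E\Phi(S_x)=A[x_i,x_j]+\delta_{ij}A'(x_j).
\]
In (i), $\Phi$ is $C^2$ and $A$ is $C^1$ on $\R$, so these formulae cover zero coordinates by continuity. The Hessian $H$ of the Lagrangian is therefore given by
\begin{equation}\label{eq:hess}
\langle Hv,v\rangle=\lambda\Big(\sum_jv_j\Big)^2+\sum_ag'(a)\bigg[\Big(\sum_{j:\,x_j=a}v_j\Big)^2+\sum_{j:\,x_j=a}v_j^2\bigg],
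\end{equation}
where $a$ runs over the values of the coordinates.

Let $V=\R^n$ in (i) and $V=\{\sum v_j=0\}$ in (ii). In both cases, the second-order condition says that the form $q(v)=\langle Hv,v\rangle/\mu$ is nonnegative on $V\cap x^\perp$. By homogeneity, $Hx=\mu x+(p-1)\nu(1,\dots,1)$, so $q\geq0$ on all of $V$. If $v$ is supported on the support of $x$ and is constant on the level sets of $x$, then Lemma \ref{lm:ode} gives
\begin{equation}\label{eq:q}
q(v)=\frac1{p-2}\Big(\sum_jv_j\Big)^2+\sum_{j:\,x_j\neq0}\Big(1-\frac t{x_j}\Big)v_j^2.
\end{equation}

\emph{There are no zero coordinates in (i).} Suppose that $x$ has $N<n$ nonzero coordinates. Then $g(0)=0$, and letting $u\to0$ in \eqref{eq:ode} gives first $t=0$ and then $g'(0)=-\mu/(N+p-2)$. Let $v$ equal $1$ on the support of $x$, $-(N+p-2)$ at one other index, and $0$ elsewhere. By \eqref{eq:hess}, $q(v)=(p-2)+N-2(N+p-2)<0$, a contradiction.

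\emph{No two distinct values have the same sign.} Suppose that $b<c$ are consecutive values of the same sign. Replacing $x$ by $-x$ if needed, we assume they are positive. By \eqref{eq:odew},
\begin{equation}\label{eq:bary}
\int_{1/c}^{1/b}w^{p-3}Q(w)(1-tw)\dd w=0,
\end{equation}
so $b<t<c$. Since $t$ must likewise separate any such pair, $x$ takes exactly three values, $a<0<b<c$. We have $g'(b)/\mu<0$. If $x_i=x_j=b$ with $i\neq j$, then $q(e_i-e_j)<0$. Thus $b$ occurs at a single index $j_0$.

Let $\theta=\max\{p-2,0\}$ and apply Lemma \ref{lm:mode} to $h(w)=w^\theta Q(w)$ on $(1/c,1/b)$. By \eqref{eq:bary}, $1/t$ is the barycentre of $w^{p-3-\theta}h(w)$. As $p-3-\theta<0$, it lies strictly to the left of the barycentre of $h$. Hence, with $y_j=x_j/(x_j-t)$,
\[
0<\frac{h'(1/t)}{t\,h(1/t)}=\theta+\sum_jy_j.
\]
Note that $y_{j_0}<0$, whereas all the other $y_j$ are positive. Let $\sigma=\theta+\sum_{j\neq j_0}y_j>0$, and put $v_j=y_j$ for $j\neq j_0$ and $v_{j_0}=-\sigma$. Then $\sum v_j=-\theta$, so $v\in V$, and \eqref{eq:q} gives
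\[
q(v)=\sigma+\frac{\sigma^2}{y_{j_0}}=\frac{\sigma}{y_{j_0}}\Big(\theta+\sum_jy_j\Big)<0.
\]
This contradiction finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:min}}

For real $k\geq l\geq1$, let $m(k,l)$ be the minimum of $\E\Phi(S)$ over
\[
S=\beta Y_l-\alpha Y_k',\qquad\alpha,\beta\geq0,\qquad k\alpha^2+l\beta^2=1.
\]
In view of Lemma \ref{lm:two}, we only need to find the minimiser for given $k,l$, and to show that $l\mapsto m(n-l,l)$ is strictly decreasing on $[1,n/2]$.

\medskip
\emph{Step I: Fixed multiplicities.} At a minimiser, $\alpha,\beta>0$, since increasing a vanishing coefficient lowers $\E\Phi(S)$ to first order. Thus Lemma \ref{lm:ode} applies with
\[
\nu=0,\qquad s=l\beta-k\alpha,\qquad Q(w)=|1-\beta w|^l|1+\alpha w|^k,\qquad\mu(1-tw)=\lambda(p-2-sw).
\]
Since $A(u)=\E\Phi'(S+u\cE)$ and $p>2$, we have $|w|^{p-1}g(1/w)\to\pm\Gamma(p)$ as $w\to0^\pm$. Integrating \eqref{eq:odew} over $(0,1/\beta)$ and over $(-1/\alpha,0)$, we get $\Gamma(p)/\lambda=I_+=I_-$, where
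\[
I_+=\int_0^{1/\beta}(p-2-sw)w^{p-3}Q(w)\dd w,\qquad I_-=\int_0^{1/\alpha}(p-2+sw)w^{p-3}Q(-w)\dd w.
\]
For arbitrary $\alpha,\beta>0$ and $r=\beta/\alpha$, we integrate the terms $(p-2)w^{p-3}$ by parts and rescale, to obtain
\[
I_-=\alpha^{2-p}J_{k,l}(r),\qquad I_+=\beta^{2-p}J_{l,k}(1/r).
\]
The functions $J_{k,l}$ and $J_{l,k}$ are positive and increasing. Hence $I_-/I_+$ is strictly increasing in $r$, and it equals $1$ exactly when \eqref{eq:root} holds. The minimiser is therefore unique, and $\E|S|^p=\lambda=\Gamma(p)\alpha^{p-2}/J_{k,l}(r)$.

It remains to locate the root. If $r=1$, then $s\leq0$ and $Q(w)\geq Q(-w)$ on $[0,1/\beta]$, so $I_-\leq I_+$. If $r=k/l$, then $s=0$ and
\begin{equation}\label{eq:skew}
Q(w)\leq Q(-w),\qquad0\leq w\leq1/\beta.
\end{equation}
Indeed, $k\operatorname{artanh}(\alpha w)\leq l\operatorname{artanh}(\beta w)$, because $k\alpha=l\beta$, $\alpha\leq\beta$ and $\operatorname{artanh}(u)/u$ increases. In this case $I_-\geq I_+$. Thus the root lies in $[1,k/l]$. In other words, at the minimiser,
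\begin{equation}\label{eq:signs}
\alpha\leq\beta\qquad\text{and}\qquad s\leq0.
\end{equation}

\emph{Step II: Balancing the multiplicities.} Let $k>l$ with $k+l=n$, and freeze the optimal $\alpha,\beta$. By Lemma \ref{lm:der}, the derivative of $\E\Phi(S)/(k\alpha^2+l\beta^2)^{p/2}$ in $l$, with $k=n-l$, equals
\begin{equation}\label{eq:dl}
\int_{-\alpha}^\beta g(u)\dd u=\int_1^\infty\big(\beta g(\beta/z)+\alpha g(-\alpha/z)\big)\frac{\dd z}{z^2}.
\end{equation}
For $z>1$, we integrate \eqref{eq:odew} from $1/\beta$ to $z/\beta$, and from $-z/\alpha$ to $-1/\alpha$. This gives
\begin{align*}
-\beta g(\beta/z)&=\lambda z^{1-p}\int_1^z\zeta^{p-3}\,\omega_{-1}^l\,\omega_r^k\,\big((p-2)\beta^2-s\beta\zeta\big)\dd\zeta,\\
\alpha g(-\alpha/z)&=\lambda z^{1-p}\int_1^z\zeta^{p-3}\,\omega_{-1}^k\,\omega_{1/r}^l\,\big((p-2)\alpha^2+s\alpha\zeta\big)\dd\zeta,
\end{align*}
where $\omega_c=\frac{c+\zeta}{c+z}$. Since $0<\omega_{-1}<\omega_{1/r}\leq\omega_r$ and $k>l$, we have $\omega_{-1}^l\omega_r^k>\omega_{-1}^k\omega_{1/r}^l$. By \eqref{eq:signs}, the last factor in the first integral is positive and is at least the last factor in the second. Hence \eqref{eq:dl} is negative.

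It follows that, on any interval $[l_1,l_2]\subset[1,n/2]$, the continuous function $m(n-l,l)$ attains its minimum only at $l_2$. So it is strictly decreasing. Among integers the best choice is $l=\lfloor n/2\rfloor$. For the real value $l=n/2$, Step I gives $r=1$ and $S\overset d=Z_n$, which proves \eqref{eq:Zn}.\qed

\section{Proofs: log-convexity (Theorem \ref{thm:logconv})}\label{sec:logconv}

\subsection{Overview}

We divide out the sum of the exponentials and work with a marginal $D$ of the uniform measure on the simplex. Its Stein kernel (the density of the zero-bias transform of \cite{GR} relative to the law of $D$, up to a constant) becomes convex after adding a quadratic. We show that this alone forces the function $y\mapsto\E(|D|-y)_+^2$ to cross its counterparts for symmetric beta laws at most twice. A classical sign-change argument, of the kind used in \cite{ENT2}, then compares the moments.

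\subsection{Auxiliary lemmas}

The case $n=2$ is trivial. By continuity, we may assume that $n\geq3$ and $x_1<\dots<x_n$. Let
\[
\Sigma=\sum_j\cE_j,\qquad U_j=\cE_j/\Sigma,\qquad D=D_x=\sum_jx_jU_j.
\]
The vector $(U_j)$ is uniform on the simplex and independent of $\Sigma$. We have $S_x=\Sigma D$, and $\E D=0$. Similarly, $Z_n\overset d=\Sigma B/\sqrt n$, where $B$ is independent of $\Sigma$ and has density proportional to $(1-y^2)^{n/2-1}$ on $(-1,1)$. We recall the classical B-spline formula \cite{CuS}, valid for any distinct $x_j$,
\begin{equation}\label{eq:spline}
\Pp(D_x>y)=\sum_j\frac{(x_j-y)_+^{n-1}}{\prod_{i\neq j}(x_j-x_i)}.
\end{equation}
The density $f$ of $D$ is continuous on $\R$ and positive exactly on $I=(x_1,x_n)$. Put
\[
\kappa(y)=\E\Big[\sum_jx_j^2U_j\,\Big|\,D=y\Big],\qquad F(y)=\E D\1_{\{D>y\}}.
\]
Note that $\kappa(y)$ tends to $x_1^2$ and $x_n^2$ at the ends of $I$, which defines $\kappa$ there. Also, $F>0$ on $I$ and $F=0$ elsewhere.

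For a Lipschitz function $\phi$, integration by parts in the variable $\cE_j$ gives $\E(\cE_j-1)\phi(D)=\E U_j(x_j-D)\phi'(D)$. Multiplying by $x_j$ and summing, we obtain
\begin{equation}\label{eq:stein}
n\E D\phi(D)=\E\big(\kappa(D)-D^2\big)\phi'(D),\qquad\text{that is,}\qquad nF(y)=\big(\kappa(y)-y^2\big)f(y).
\end{equation}
In particular, $\kappa$ is continuous and $\kappa(y)>y^2$ on $I$. For $c>0$, a direct check shows that $cB$ satisfies \eqref{eq:stein} with the constant $c^2$ in place of $\kappa$.

\begin{lemma}\label{lm:convex}
The function $\kappa$ is convex.
\end{lemma}

\begin{proof}
Let $\ell$ be an affine function such that all the numbers $c_j=x_j^2-\ell(x_j)$ are nonzero, and let $N$ be the number of sign changes of $(c_j)$. We claim that $\kappa-\ell$ changes sign at most $N$ times. Consider
\[
\Delta_\varepsilon(y)=\Pp(D_{x+\varepsilon c}>y)-\Pp(D_x>y).
\]
By \eqref{eq:spline}, $\Delta_\varepsilon/\varepsilon$ converges pointwise and boundedly to a continuous function as $\varepsilon\downarrow0$. Testing against smooth functions identifies the limit as $(\kappa-\ell)f$.

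For small $\varepsilon$, the function $\Delta_\varepsilon$ is a compactly supported combination of $2n$ truncated powers, with nodes grouped in the pairs $\{x_j,x_j+\varepsilon c_j\}$. In the $j$-th pair, the coefficient at the right node has the sign $(-1)^{n-j}\sgn c_j$, and the one at the left node has the opposite sign. So the coefficients change sign exactly $n+N$ times. Up to a common factor, they are the jumps of the step function $\Delta_\varepsilon^{(n-1)}$. By Rolle's theorem and compactness of the support, each of the $n-1$ differentiations adds at least one sign change, and so does the passage to the jumps. Thus $\Delta_\varepsilon$ has at most $N$ sign changes, and the claim follows.

If $\kappa$ were not convex, we could choose $\ell$ as above so that $\kappa-\ell$ takes the signs $-,+,-$ at three points of $I$, in this order. Then $N\geq2$. The $c_j$ are values of a convex quadratic, so $N=2$ and $c_1,c_n>0$. But then $\kappa-\ell$ is positive near both ends of $I$ and changes sign at least four times, a contradiction.
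\end{proof}

The next lemma is where the lack of symmetry is dealt with.

\begin{lemma}\label{lm:K}
The function $K(y)=\E\big[\kappa(D)\,\big|\,|D|>y\big]$ is nondecreasing on $[0,\max|x_j|)$.
\end{lemma}

\begin{proof}
Fix $0<y<\max|x_j|$. The derivative $K'(y)$ has the sign of $K(y)-\bar\kappa$, where
\[
\bar\kappa=\frac{\kappa(y)f(y)+\kappa(-y)f(-y)}{f(y)+f(-y)}.
\]
Suppose first that only one of $\pm y$ lies in $I$, say $y$. Then $\kappa(y)>y^2\geq\kappa(x_1)$, so $\kappa$ increases on $[y,x_n]$ and $K(y)\geq\kappa(y)=\bar\kappa$. Now let $\pm y\in I$. We shall use that, by \eqref{eq:stein},
\begin{equation}\label{eq:logF}
\frac{\dd}{\dd u}\log F(\pm u)=-\frac{nu}{\kappa(\pm u)-u^2},\qquad\pm u\in I.
\end{equation}
Put $M(u)=F(u)+F(-u)=\E|D|\1_{\{|D|>u\}}$ for $u\geq0$.

\emph{Case 1: $\kappa\geq\kappa(y)$ on $[y,x_n]$ and $\kappa\geq\kappa(-y)$ on $[x_1,-y]$.} If $y\leq u<\sqrt{\kappa(\pm y)}$, then $\pm u\in I$, because $x_n^2\geq\kappa(y)$ and $x_1^2\geq\kappa(-y)$. So \eqref{eq:logF} gives
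\[
F(\pm u)\geq F(\pm y)\Big(1-\frac{u^2-y^2}{\kappa(\pm y)-y^2}\Big)_+^{n/2},\qquad u\geq y.
\]
By \eqref{eq:stein}, $1/(\bar\kappa-y^2)$ is the average of the two numbers $1/(\kappa(\pm y)-y^2)$ with weights $F(\pm y)$. Since $n\geq2$, Jensen's inequality yields
\[
M(u)\geq M_0(u):=M(y)\Big(1-\frac{u^2-y^2}{\bar\kappa-y^2}\Big)_+^{n/2},\qquad u\geq y.
\]
Using $f(u)+f(-u)=-M'(u)/u$ and \eqref{eq:stein}, we have
\begin{align*}
\E\big(\kappa(D)-\bar\kappa\big)\1_{\{|D|>y\}}&=\int_y^\infty\Big(nM-\Big(u-\frac{\bar\kappa}u\Big)M'\Big)\dd u\\
&=\Big(y-\frac{\bar\kappa}y\Big)M(y)+\int_y^\infty\Big(n+1+\frac{\bar\kappa}{u^2}\Big)M\,\dd u.
\end{align*}
The last expression does not increase when $M$ is replaced by $M_0$. It then becomes $0$, since the integrand in the first line vanishes identically for $M_0$. Thus $K(y)\geq\bar\kappa$.

\emph{Case 2: otherwise.} After a reflection, we may assume that $\kappa(z)<\kappa(-y)$ for some $z<-y$. By convexity, $\kappa$ increases on $[-y,x_n]$. Integrating \eqref{eq:logF} over $[0,y]$ gives $F(y)\geq F(-y)$, while \eqref{eq:stein} gives $F(y)/F(-y)\geq f(y)/f(-y)$. As $y\Pp(|D|>y)\leq M(y)$, we get
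\[
\E\big[D\,\big|\,|D|>y\big]=\frac{F(y)-F(-y)}{\Pp(|D|>y)}\geq y\,\frac{F(y)-F(-y)}{F(y)+F(-y)}\geq y\,\frac{f(y)-f(-y)}{f(y)+f(-y)}=:\bar y.
\]
Let $\ell$ be the affine function which agrees with $\kappa$ at $\pm y$. It is increasing, and $\kappa\geq\ell$ outside $[-y,y]$. Therefore $K(y)\geq\ell\big(\E[D\mid|D|>y]\big)\geq\ell(\bar y)=\bar\kappa$.
\end{proof}

For $y\geq0$ and $c>0$, let $R(y)=\E(|D|-y)_+^2$ and $R_c(y)=\E(|cB|-y)_+^2$. Note that $R_c$ is positive exactly on $[0,c)$.

\begin{lemma}\label{lm:cross}
For all $c,C>0$, the set $\{y\geq0:R(y)<CR_c(y)\}$ is an interval, possibly empty. If $c=|x|/\sqrt n$, then $R(0)=R_c(0)$ and $R\geq R_c$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:stein} to $\phi(z)=\sgn(z)(|z|-y)_+$. Since $R'=-2\E(|D|-y)_+$ and $R''=2\Pp(|D|>y)$, the result can be written as
\[
\mathcal LR:=2(n+1)R-(n+2)yR'-(c^2-y^2)R''=2\E\big(\kappa(D)-c^2\big)\1_{\{|D|>y\}}.
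\]
In the same way, $\mathcal LR_c=0$. On $[0,c)$, put $\rho=(c^2-y^2)^{-n/2-1}$ and $W=\rho\,(R'R_c-RR_c')$. Then
\[
W'=-\frac{\rho R_c}{c^2-y^2}\,\mathcal LR.
\]
By Lemma \ref{lm:K}, there is $y_0\in[0,c]$ such that $W$ is nondecreasing on $[0,y_0)$ and nonincreasing on $[y_0,c)$. Moreover, $\liminf_{y\uparrow c}W(y)\geq0$, because $R_c(y)=O((c-y)^{n/2+2})$ and $-RR_c'\geq0$. Hence $W\geq0$ on $[y_0,c)$, and $W$ can only change sign from $-$ to $+$. So $R/R_c$ is first nonincreasing and then nondecreasing on $[0,c)$, with either part possibly absent. This proves the first assertion.

If $c^2=|x|^2/n=K(0)$, then we can take $y_0=0$, so $R/R_c$ is nondecreasing. Finally, \eqref{eq:stein} with $\phi(z)=z$ gives $R(0)=c^2/(n+1)=R_c(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:logconv}}

We may assume that $|x|=1$. Let
\[
L(p)=\log\frac{\E|S_x|^p}{\E|Z_n|^p}=\log\frac{\E|D|^p}{\E|B/\sqrt n|^p}.
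\]
By scaling, there are constants $b_p>0$ such that, for every real $z$,
\begin{equation}\label{eq:power}
|z|^p=b_p\begin{cases}\int_0^\infty(|z|-y)_+^2\,y^{p-3}\dd y,&p>2,\\[2pt]
\int_0^\infty\big(z^2-(|z|-y)_+^2\big)y^{p-3}\dd y,&1<p<2.\end{cases}
\end{equation}
Fix $2<p<q<r$, and choose $c,C>0$ so that $\E|D|^p=C\E|cB|^p$ and $\E|D|^r=C\E|cB|^r$. To prove that $L$ is convex, we must show that $\E|D|^q\leq C\E|cB|^q$. By \eqref{eq:power}, the function $\Delta=R-CR_c$ satisfies
\[
\int_0^\infty y^{p-3}\Delta\,\dd y=\int_0^\infty y^{r-3}\Delta\,\dd y=0.
\]
If $\Delta\geq0$ everywhere, then $\Delta\equiv0$ and we are done. Otherwise, by Lemma \ref{lm:cross}, $\{\Delta<0\}$ is an interval with endpoints $0\leq y_1<y_2\leq c$. Choose $a,b$ so that $\chi(y)=a+by^{r-p}-y^{q-p}$ vanishes at $y_1$ and $y_2$. As $\chi$ is convex in the variable $y^{r-p}$, we have $\chi\Delta\geq0$ on $[0,\infty)$. Consequently,
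\[
0\leq\int_0^\infty y^{p-3}\chi\Delta\,\dd y=-\int_0^\infty y^{q-3}\Delta\,\dd y,
\]
which is the required inequality. By continuity, $L$ is convex on $[2,\infty)$.

The second part of Lemma \ref{lm:cross} and \eqref{eq:power} show that $L\leq0$ on $[1,2]$ and $L\geq0$ on $[2,\infty)$. Since $L(2)=0$, convexity makes $L(p)/(p-2)$ nondecreasing on $(2,\infty)$. It is also nonnegative, so $L(p)/p$ is nondecreasing there. This proves \eqref{eq:pq}.

For the Gaussian statements, append zeros to $x$ and let $n\to\infty$, so that $Z_n\to G$ in distribution. General centred sums follow by the approximation described in the introduction.\qed

\section{Proofs: low moments (Theorem \ref{thm:low})}\label{sec:low}

\subsection{Overview}

Lemma \ref{lm:two} reduces the problem to differences of two gamma variables, and Lemma \ref{lm:ode} lets us send one of the shapes to infinity. To compare a single gamma variable with the Gaussian, we move the Fourier integral for its moments to a contour on which the characteristic function is positive. This idea is borrowed from Tang's treatment \cite{T} of the endpoint $p=-1$.

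\subsection{An auxiliary lemma}

For $0<\theta<\pi$, let
\[
\eta=1-\theta\cot\theta>0,\qquad\varrho=\sqrt{\theta^2+\eta^2},\qquad w=\eta+\log\frac\theta{\sin\theta}.
\]
Differentiation gives $\theta\eta'=\varrho^2-\eta$ and $\theta w'=\varrho^2$. In particular, $w$ increases from $0$ to $\infty$.

\begin{lemma}\label{lm:contour}
We have $(\theta+\varrho)^2>8w$.
\end{lemma}

\begin{proof}
The equation for $\eta'$ shows that $N=\theta^2+\frac35\eta^2-3\eta$ satisfies
\[
(\theta N)'=\tfrac65\eta N+\tfrac{12}{25}\eta^3.
\]
Thus $\theta N\exp\big(-\frac65\int_0^\theta\eta(u)\frac{\dd u}u\big)$ increases from $0$, and $N>0$. In terms of $c=\theta/\varrho\in(0,1)$, this says that $\eta>15(1-c^2)/(3+2c^2)$. Since $\varrho'=\frac\varrho\theta(2c^2-1+\eta)$, we obtain
\begin{align*}
\frac\theta{2\varrho^2}\,\frac{\dd}{\dd\theta}\big((\theta+\varrho)^2-8w\big)&=(1+c)\eta-(1-c)(2c^2+5c+5)\\
&>\frac{c(1-c)(15-c-10c^2-4c^3)}{3+2c^2}>0.
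\end{align*}
Both sides of the asserted inequality vanish as $\theta\downarrow0$, so we are done.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

By the central limit theorem, $\|(Y_l-l)/\sqrt l\|_p\to\|G\|_p$ as $l\to\infty$. For $1\leq p<2$, the theorem therefore follows from Theorem \ref{thm:logconv} with $q=2$. The case $p=0$ follows from the case of small $p>0$, as $\|\cdot\|_0\leq\|\cdot\|_p$. From now on, $-1<p<1$ and $p\neq0$.

\medskip
\emph{Step I: Proof of \eqref{eq:sup}.} By approximation, it is enough to bound $\|S_x\|_p$ for unit vectors with $\sum x_j=0$. Take a maximiser in $\R^n$ and delete its zero coordinates. What remains is a maximiser in its own dimension. By Lemma \ref{lm:two}, up to sign, the corresponding sum is
\[
S=\beta Y_l-\alpha Y_k',\qquad k\alpha=l\beta,\qquad k\alpha^2+l\beta^2=1,
\]
with integers $k\geq l\geq1$. These conditions define $S$ for all real $k\geq l$, and $S\to(Y_l-l)/\sqrt l$ in distribution as $k\to\infty$. It suffices to show that $\E\Phi(S)$ increases with $k$.

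Choose $\lambda,\nu$ so that $g(-\alpha)=g(\beta)=0$. Lemma \ref{lm:ode} applies with $s=0$, $\mu<0$ and $\mu t=(1-p)\nu$. We first check that $t\geq0$. Write $S=\Sigma D$, where $\Sigma=Y_l+Y_k'$ and $D$ is independent of $\Sigma$, with density $f(y)$ proportional to $(\alpha+y)^{l-1}(\beta-y)^{k-1}$ on $(-\alpha,\beta)$. By Lemma \ref{lm:der}, and since $f$ is smooth near $0$,
\[
(k+l)\nu=kA(-\alpha)+lA(\beta)=\frac{\dd}{\dd\varepsilon}\E\Phi(S+\varepsilon\Sigma)\Big|_{\varepsilon=0}=\E\Sigma^p\int_0^\infty y^{p-1}\big(f(y)-f(-y)\big)\dd y.
\]
On $(-\alpha,\beta)$, the function $F(y)=\E D\1_{\{D>y\}}$ is a positive multiple of $Q(-y/(\alpha\beta))$, and it vanishes elsewhere. By \eqref{eq:skew}, $F(y)\geq F(-y)$ for $y\geq0$. The difference is $O(y^3)$ near $0$, so integration by parts turns the last integral into
\[
(p-2)\int_0^\infty y^{p-3}\big(F(y)-F(-y)\big)\dd y\leq0.
\]
Thus $\nu\leq0$ and $t\geq0$.

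The right-hand side of \eqref{eq:odew} is now positive for $w<-1/\alpha$, and $g(-\alpha)=0$. Hence $g<0$ on $(-\alpha,0)$. Let dots denote derivatives in $k$. The constraints give $l\dot\beta-k\dot\alpha=\alpha$ and $k\alpha\dot\alpha+l\beta\dot\beta=-\alpha^2/2$. By Lemma \ref{lm:der},
\[
\frac{\dd}{\dd k}\E\Phi(S)=\int_0^{-\alpha}A(u)\dd u-k\dot\alpha A(-\alpha)+l\dot\beta A(\beta)=-\int_{-\alpha}^0g(u)\dd u>0.
\]

\emph{Step II: Gamma versus Gaussian.} Let $X$ be $Y_l-l$ or $\sqrt l\,G$, with characteristic function $\varphi$. Up to a positive factor depending only on $p$, the moment $\E|X|^p$ equals $\int_0^\infty(1-\re\varphi(z))z^{-p-1}\dd z$ for $0<p<2$ (see \cite{Haa}). Likewise, it equals $\int_0^\infty\re\varphi(z)z^{-p-1}\dd z$ for $-1<p<0$ (see \cite{GF}). The integrals converge absolutely for our $X$. Integrating by parts, in both cases we get
\[
\E|X|^p=-C_p\re\lim_{T\to\infty}\int_0^T\varphi'(z)z^{-p}\dd z,\qquad C_p>0.
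\]
For $X=Y_l-l$, the function $\varphi(z)=(e^{-iz}/(1-iz))^l$ is holomorphic for $\re z>0$. On the arc $|z|=T$ in the fourth quadrant, the integrand is $O(T^{-l-p}e^{-l|\mathrm{Im}\,z|})$, so this arc contributes $O(T^{-l-p})\to0$. We may thus integrate along the curve $z=\theta-i\eta$, $0<\theta<\pi$. On it, $1-iz=\frac\theta{\sin\theta}e^{-i\theta}$ and $\varphi(z)=e^{-lw}$. For the Gaussian, we substitute $z=\sqrt{2w}$ instead. As a result,
\begin{equation}\label{eq:diff}
\E|Y_l-l|^p-\E|\sqrt l\,G|^p=C_p\,l\int_0^\infty e^{-lw}\big(\re z^{-p}-(2w)^{-p/2}\big)\dd w,
\end{equation}
where $z=\theta-i\eta$ is viewed as a function of $w$.

Write $z=\varrho e^{-i\psi}$ with $0<\psi<\frac\pi2$. Lemma \ref{lm:contour} says that $\varrho\cos^2(\psi/2)>\sqrt{2w}$. If $p>0$, then $\re z^{-p}\leq\varrho^{-p}<(2w)^{-p/2}$. If $-\frac12\leq p<0$, then the concavity of $\log\cos$ gives
\[
\re z^{-p}=\varrho^{|p|}\cos(|p|\psi)\geq\big(\varrho\cos^2(\psi/2)\big)^{|p|}>(2w)^{-p/2}.
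\]
In both cases, \eqref{eq:diff} yields
\begin{equation}\label{eq:strict}
\big\|(Y_l-l)/\sqrt l\big\|_p<\|G\|_p,\qquad l=1,2,\dots
\end{equation}
So the supremum in \eqref{eq:sup} equals $\|G\|_p$ for $p\geq-\frac12$.

Finally, let $p<-\frac12$. As $\theta\downarrow0$, we have $\eta=\theta^2/3+O(\theta^4)$ and $2w=\theta^2+\theta^4/18+O(\theta^6)$, whence
\[
\frac{\re z^{-p}}{(2w)^{-p/2}}=1-\frac{p(1+2p)}{18}\,w+O(w^2).
\]
Here $p(1+2p)>0$, so the integrand in \eqref{eq:diff} is negative for small $w$. Also, $|z|=O(1+w)$. Therefore \eqref{eq:diff} is negative for large $l$, which means that $\|(Y_l-l)/\sqrt l\|_p>\|G\|_p$. Since these norms converge to $\|G\|_p$, their supremum is attained. For each fixed $l$, inequality \eqref{eq:strict} persists for $p$ slightly below $-\frac12$, by continuity. Hence the maximising $l$ tend to infinity as $p\uparrow-\frac12$.\qed

\section{Concluding remarks}

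We mention two questions which are not settled here.

\subsection{Comparison of moments in the remaining cases}

For odd $n$, the variable $Z_n$ is not a sum of $n$ exponentials, and we do not know the best constant in \eqref{eq:pq}. We also do not know how far below $2$ the log-convexity in Theorem \ref{thm:logconv} extends. Our proof uses $p>2$ through \eqref{eq:power}.

\subsection{The phase transitions}

For $p<-\frac12$, Theorem \ref{thm:low} leaves a maximisation over one integer. Tang's theorem \cite{T} says that $l=1$ is optimal at the endpoint $p=-1$. It would be interesting to decide whether the optimal $l$ is monotone in $p$, and whether it takes every positive integer value.

\end{document}
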